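\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}

\title{On Scaling Laws for the Incompatible Four-Gradient Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider singularly perturbed elastic energies whose wells are four arbitrary $m\times n$ matrices without rank-one connections. For every affine boundary datum outside the wells, we prove that the minimal energy is at least $\exp(-C|\log\epsilon|^{1/2})$, where $\epsilon$ is the surface tension. This quantifies the rigidity theorem of Chleb\'ik and Kirchheim. Up to the value of $C$, the bound is attained by every $T_4$-configuration, so the law known for the diagonal Tartar square does not depend on diagonality. Degenerate $T_4$-configurations follow a different law: their energy lies between two negative powers of $|\log\epsilon|$.
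\end{abstract}
\maketitle

\section{Introduction}

Multi-well energies describe the microstructures of shape-memory alloys \cite{BJ87,M99}, and their scaling in the surface tension measures how complex these microstructures must be. Among sets of wells without rank-one connections, those with four elements are the borderline case. Lipschitz maps with gradient in such a set are affine \cite{CK02}, but approximate solutions may oscillate. With three wells they cannot, and with five wells there can be non-affine exact solutions \cite{M99,K03}. In this article we ask what the oscillations cost for a general set of four wells. To our knowledge, lower bounds were available only in the diagonal setting of the Tartar square.

\subsection{The model and the general setting}

Let $m,n\ge2$, $p\in[1,\infty)$ and $\Omega=(0,1)^n$. Throughout, $K=\{A_1,\dots,A_4\}\subset\R^{m\times n}$ is \emph{incompatible}, that is, $\rank(A_i-A_j)\ge2$ for $i\ne j$. For a deformation $u\in W^{1,p}(\Omega;\R^m)$ and a phase indicator $\chi\in BV(\Omega;K)$ we set
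\[
E_\epsilon(u,\chi):=\int_\Omega|\nabla u-\chi|^p\,dx+\epsilon|D\chi|(\Omega).
\]
The case $p=2$ corresponds to Hooke's law. For $F\in\R^{m\times n}\setminus K$ we study the behaviour as $\epsilon\to0$ of
\[
E_\epsilon(F):=\inf\{E_\epsilon(u,\chi)\,:\,u(x)=Fx\text{ on }\p\Omega\}.
\]
This quantity tends to zero exactly if $F$ lies in the quasiconvex hull $K^{qc}$. We write $S^{lc}$ for the lamination convex hull of a set $S$, which is obtained by repeatedly adding rank-one segments.

\subsection{The main results}

We first state a lower bound which requires no structure of the wells, and then turn to two types of sets that support microstructure.

\subsubsection{Arbitrary sets of four incompatible wells}

Our first result excludes algebraic decay in every dimension.

\begin{thm}\label{thm:general}
Let $K\subset\R^{m\times n}$ consist of four incompatible matrices and let $F\notin K$. There are $C,\epsilon_0>0$, depending on $K,F,p$, such that
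\[
E_\epsilon(F)\ge\exp\big(-C|\log\epsilon|^{\frac12}\big)\qquad\text{for all }\epsilon\in(0,\epsilon_0).
\]
\end{thm}

\subsubsection{$T_4$-configurations}

An incompatible set $K$ is a \emph{$T_4$-configuration} if, for a suitable ordering of the wells, there are matrices $P_i$ and numbers $\mu_i\in(0,1)$ with
\begin{equation}\label{eq:T4}
\rank(A_i-P_i)=1,\qquad P_{i+1}=\mu_iA_i+(1-\mu_i)P_i,\qquad i\in\Z/4\Z .
\end{equation}
The Tartar square $\{\pm\diag(1,3),\pm\diag(3,-1)\}$ is the standard example. It is far from typical: it lies in a plane, whereas $T_4$-configurations form an open subset of $(\R^{2\times2})^4$, see \cite{KZ06}. Nevertheless they all share its scaling.

\begin{thm}\label{thm:T4}
Let $K$ be a $T_4$-configuration and let $F\in(K\cup\{P_1,\dots,P_4\})^{lc}\setminus K$. There are $c,C,\epsilon_0>0$, depending on $K,F,p$, such that
\[
\exp\big(-C|\log\epsilon|^{\frac12}\big)\le E_\epsilon(F)\le\exp\big(-c|\log\epsilon|^{\frac12}\big)\qquad\text{for all }\epsilon\in(0,\epsilon_0).
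\]
\end{thm}

For the Tartar square these boundary data make up all of $K^{qc}\setminus K$.

\subsubsection{Degenerate $T_4$-configurations}

An incompatible set $K$ is a \emph{degenerate $T_4$-configuration} if there are a matrix $P$ and numbers $\theta_i>0$ with
\begin{equation}\label{eq:deg}
\rank(A_i-P)=1,\qquad \sum_{i=1}^4\theta_i(A_i-P)=0 .
\end{equation}
Such sets arise when the quadrilateral $P_1,\dots,P_4$ shrinks to a point, see \cite{K03,Sz05}. An example with $P=0$ is
\[
\begin{pmatrix}2&0\\0&0\end{pmatrix},\quad
\begin{pmatrix}0&0\\0&2\end{pmatrix},\quad
\begin{pmatrix}-1&-1\\-1&-1\end{pmatrix},\quad
\begin{pmatrix}-1&1\\1&-1\end{pmatrix}.
\]
Here the energy still tends to zero, but only logarithmically.

\begin{thm}\label{thm:deg}
Let $K$ be a degenerate $T_4$-configuration and let $F=P+t(A_i-P)$ for some $i$ and some $t\in[0,1)$. There are $c,C,\epsilon_0>0$, depending on $K,F,p$, such that
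\[
c\,|\log\epsilon|^{-137p}\le E_\epsilon(F)\le C\,|\log\epsilon|^{-2p}\big(\log|\log\epsilon|\big)^{4p}\qquad\text{for all }\epsilon\in(0,\epsilon_0).
\]
The lower bound holds for every $F\notin K$.
\end{thm}

Thus $-\log E_\epsilon(F)$ is comparable to $|\log\epsilon|^{1/2}$ in Theorem \ref{thm:T4} and to $\log|\log\epsilon|$ in Theorem \ref{thm:deg}. For $m=n=2$, an incompatible set with $K^{qc}\ne K$ is a possibly degenerate $T_4$-configuration by \cite{Sz05,FS08}. The two theorems therefore cover every planar set of four incompatible wells that supports microstructure.

We do not determine the exact power in Theorem \ref{thm:deg}, and we have not tried to optimize the number $137$. Our upper bounds concern only the boundary data listed above.

\subsection{Relation to the literature}

Scaling laws for martensitic microstructures go back to Kohn and M\"uller \cite{KM94}. For the Tartar square, upper bounds are due to Winter \cite{W97} and Chipot \cite{C99}, and the upper bound in Theorem \ref{thm:T4} is a direct adaptation of their constructions. R\"uland and Tribuzio \cite{RT22} proved a lower bound with exponent $\frac12+\nu$ for every $\nu>0$. Machill \cite{Ma26} recently reached the exponent $\frac12$, with explicit constants, for $p\ge2$. Diagonal $T_3$-structures for the divergence and for the symmetrized gradient are treated in \cite{RRT23,IKRTZ24}. Real-space lower bounds for second order laminates are given in \cite{L01,HMR26}.

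Our starting point is the iteration which R\"uland and Tribuzio introduced in \cite{RT22} and developed for nucleation problems in \cite{RT23}. For diagonal wells, small elastic energy makes each diagonal entry of $\chi$ almost a function of one variable, while incompatibility makes each entry a function of the other. Together these facts improve the length scale on which $\chi$ is almost constant. One repeats the step and optimizes the number of repetitions.

In \cite{RT22,RT23} the first fact is expressed by cones in Fourier space. These are not available for a typical $T_4$-configuration, whose affine hull contains rank-one lines with every normal. Instead we localize in the \emph{values} of two maps with almost vanishing Jacobians, which play the role of the two variables. The resulting product formula is a quantitative div-curl lemma in the spirit of Tartar's use of entropies \cite{T79}. In the degenerate case only one such map exists. There we quantify the developability theorem of Hartman and Nirenberg \cite{HN59} (see \cite{K03} for bounded Hessians), and we iterate an almost conserved quantity.

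The reduction to two dimensions and to Monge--Amp\`ere equations follows Chleb\'ik and Kirchheim \cite{CK02}, see also \cite{B26}. Their qualitative theorem is an ingredient of our proof.

\subsection{Outline of the article}

Section \ref{sec:prelim} contains normal forms for the wells, a reduction to planar Lipschitz maps and an energy bound for laminates. Section \ref{sec:hyp} treats the hyperbolic normal form and Section \ref{sec:par} the parabolic one, each with lower bounds followed by upper bounds. The three theorems are deduced in Section \ref{sec:proofs}.

\section{Preliminary results}\label{sec:prelim}

We write $a\lesssim b$ or $a=O(b)$ for bounds with a constant independent of $\epsilon$ and of the competitor. For $a,b\in\R^2$ we set $a\wedge b=a_1b_2-a_2b_1$, and for planar vector fields $\curl X=\p_1X_2-\p_2X_1$.

\subsection{Qualitative rigidity}

We use three known results.

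\begin{itemize}
\item[(R1)] If $K$ consists of four incompatible matrices, every Lipschitz map on a domain with $\nabla u\in K$ a.e.\ is affine \cite{CK02}.
\item[(R2)] The Young measure generated by a bounded sequence of gradients in $L^\infty$ is, at almost every point, a homogeneous gradient Young measure. These are the compactly supported probability measures which satisfy Jensen's inequality for all quasiconvex functions \cite{KP91,M99}. In particular, on $\R^{2\times2}$ they commute with $\det$. Their class is preserved by weak-$*$ limits with bounded supports and by the maps $A\mapsto RAS+P$ with $R,S$ invertible.
\item[(R3)] The function on symmetric $2\times2$ matrices which equals $\det A$ if $A$ is positive definite, and zero otherwise, satisfies Jensen's inequality for all homogeneous gradient Young measures supported on symmetric matrices \cite{S92}.
\end{itemize}

\subsection{Normal forms}

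\begin{lem}\label{lem:normal}
Every incompatible set $K=\{A_1,\dots,A_4\}\subset\R^{2\times2}$ has at least one of the following properties.
\begin{itemize}
\item[(H)] There is a linear isomorphism $L=(L_1,L_2)$ of $\R^2\times\R^2$ such that, for all $A\in K$, the matrices $\Phi(A),\Psi(A)$ defined by $\Phi(A)x=L_1(x,Ax)$ and $\Psi(A)x=L_2(x,Ax)$ are singular.
\item[(P)] There are matrices $P$ and $R$, with $R$ invertible, such that all $R(A_i-P)$ are symmetric and of rank one.
\item[(E)] Every homogeneous gradient Young measure supported in $K$ is a Dirac mass.
\end{itemize}
\end{lem}

\begin{proof}
All three properties are invariant under $A\mapsto RAS+P$ with $R,S$ invertible. Let $\nu=\sum_i\nu_i\delta_{A_i}$ be a homogeneous gradient Young measure. Since it commutes with $\det$,
\begin{equation}\label{eq:minors}
\sum_{i,j}\nu_i\nu_j\det(A_i-A_j)=0 .
\end{equation}
Hence $\nu$ is a Dirac mass if $\det(A_i-A_j)$ has the same sign for all pairs of distinct points of its support.

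\emph{Step 1: Planar sets.} Suppose that $K$ lies in a two-dimensional plane, which we translate to the origin. If $\det$ is semidefinite on the plane, \eqref{eq:minors} gives (E). Otherwise the plane is spanned by two rank-one matrices with invertible sum, and we can transform it into the diagonal matrices. Then (H) holds with $L_i(x,y)=(x_i,y_i)$.

In all other cases $K$ is affinely independent and spans a hyperplane. According to the rank of its normal, we can transform the hyperplane into the symmetric or the upper triangular matrices. By affine independence, $\det$ agrees on $K$ with an affine function.

\emph{Step 2: Symmetric matrices.} On this space $\det$ is a nondegenerate quadratic form. After completing the square and translating, $\det A_i=d$ for all $i$. If $d=-\lambda^2<0$, then (H) holds with $L_{1,2}(x,y)=y\pm\lambda Jx$, where $J$ is the rotation by $\pi/2$. If $d=0$, incompatibility shows that no $A_i$ vanishes, and (P) holds.

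If $d>0$, the barycentre of $\nu$ has determinant $d$. After a change of sign it is positive definite. By (R3), $\nu$ is concentrated on the positive definite wells. Two distinct positive definite matrices with equal determinants have an indefinite difference. So \eqref{eq:minors} gives (E). This last argument does not use affine independence.

\emph{Step 3: Triangular matrices.} Write $A=\left(\begin{smallmatrix}a&c\\0&b\end{smallmatrix}\right)$. After a translation, $ab=\gamma c+d$ on $K$ for constants $\gamma,d$. If $\gamma\ne0$, a further translation gives $d=0$, and (H) holds with $L_1=(x_2,y_2)$ and $L_2=(y_1,y_2+\gamma x_1)$.

Let $\gamma=0$. Conjugating with $\diag(1,s)$ and letting $s\to\infty$, as in \cite{HKL18}, shows that $\sum_i\nu_i\delta_{\diag(a_i,b_i)}$ is a homogeneous gradient Young measure. These diagonal matrices are incompatible and have determinant $d$. We have $d\ne0$, as otherwise two of them would share a vanishing diagonal entry. After a reflection $d>0$, and Step 2 gives (E).
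\end{proof}

\begin{lem}\label{lem:degnormal}
Let $K\subset\R^{m\times n}$ be a degenerate $T_4$-configuration. Then $A_i=P+R\hat A_iS$, where $R\in\R^{m\times2}$ and $S\in\R^{2\times n}$ have rank two, and the $\hat A_i$ are symmetric rank-one matrices which span $\R^{2\times2}_{sym}$. In particular, $K$ satisfies {\rm(P)} if $m=n=2$.
\end{lem}

\begin{proof}
Write $A_i-P=a_i\otimes\xi_i$. The $a_i$ are pairwise non-parallel, and so are the $\xi_i$. By \eqref{eq:deg} and Sylvester's rank inequality, the dimensions of their spans add up to at most four. Both dimensions are therefore two, and we may assume $m=n=2$.

The matrices $A_i-P$ are linearly dependent, so they lie in a linear hyperplane. This hyperplane is not of triangular type, because among three singular triangular matrices two have a singular difference. Thus we can make them symmetric. Finally, three pairwise non-parallel symmetric rank-one matrices span $\R^{2\times2}_{sym}$.
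\end{proof}

\subsection{Normalization}

Fix an incompatible set $K\subset\R^{2\times2}$, a matrix $F\notin K$ and $\Lambda\ge1$. A \emph{normalized competitor} is a pair $(u,\chi)$ in which $u:\R^2\to\R^2$ is smooth and $\Lambda$-Lipschitz, $u-Fx$ is $\Z^2$-periodic, and $\chi\in BV(\T^2;K)$. We set
\[
\delta:=\int_{\T^2}|\nabla u-\chi|\,dx,\qquad \hat E:=\delta+\epsilon|D\chi|(\T^2).
\]

\begin{lem}\label{lem:reduction}
Let $K\subset\R^{m\times n}$ be incompatible and let $F\notin K$. There are an incompatible set $K'\subset\R^{2\times2}$, $F'\notin K'$ and $\Lambda\ge1$ with the following property. For each $(u,\chi)$ with $u=Fx$ on $\p\Omega$ and $E_\epsilon(u,\chi)\le1$, there is a normalized competitor for $K',F',\Lambda$ with
\[
\hat E\lesssim E_\epsilon(u,\chi)^{\frac1p}+\epsilon .
\]
If $K$ is a degenerate $T_4$-configuration, then so is $K'$.
\end{lem}

\begin{proof}
Choose integer matrices $R\in\Z^{2\times m}$ and $S\in\Z^{n\times2}$ with $\det(R(A_i-A_j)S)\ne0$ for $i\ne j$ and $R(F-A_i)S\ne0$ for all $i$. This only requires avoiding the zeros of a nonzero polynomial. Put $K'=RKS$ and $F'=RFS$. If \eqref{eq:deg} holds, the matrices $R(A_i-P)S$ have rank at most one, and none vanishes since $K'$ is incompatible. This proves the last claim.

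Extend $u-Fx$ and $\chi$ periodically. This adds at most a constant to the total variation of $\chi$ per cell. For $y\in\Omega$ and $z\in\R^2$ set $u_y(z)=Ru(y+Sz)$ and $\chi_y(z)=R\chi(y+Sz)S$. Fubini's theorem gives
\[
\int_\Omega\Big(\int_{\T^2}|\nabla u_y-\chi_y|\,dz+\epsilon|D\chi_y|(\T^2)\Big)dy\lesssim\int_\Omega|\nabla u-\chi|\,dx+\epsilon|D\chi|(\Omega)+\epsilon .
\]
For the surface term one first mollifies $\chi$ and then uses lower semicontinuity and Fatou's lemma. The right-hand side is $O(E_\epsilon(u,\chi)^{1/p}+\epsilon)$. Fix $y$ for which the integrand obeys this bound.

We now apply the standard Lipschitz truncation (see \cite[Appendix]{FJM02}) to $w=u_y-F'z$, at the level $\lambda=4\max_{A\in K'}|A-F'|$. The set where the maximal function of $|\nabla w|$ exceeds $\lambda$ is periodic. Its measure per cell is bounded by a constant times
\[
\int_{\T^2\cap\{|\nabla w|>\lambda/2\}}|\nabla w|\le2\int_{\T^2}|\nabla u_y-\chi_y| .
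\]
Outside this set $w$ is $C\lambda$-Lipschitz, and its componentwise McShane extension is periodic. Replacing $w$ by the extension changes $\nabla w$ in $L^1$ by at most a constant times the last integral. A final mollification changes it by at most $\epsilon$.
\end{proof}

\subsection{The energy of a laminate}

A \emph{laminate of depth $N$} with barycentre $F$ is a probability measure obtained from $\delta_F$ in $N$ rounds. In each round, each atom $\delta_B$ is either kept or replaced by $\mu\delta_{B'}+(1-\mu)\delta_{B''}$, where $\mu\in(0,1)$, $B=\mu B'+(1-\mu)B''$ and $\rank(B'-B'')=1$. We record a crude form of the constructions in \cite{W97,C99}.

\begin{lem}\label{lem:laminate}
Let $\nu$ be such a laminate, and let all matrices in its construction have norm at most $M$. There is $C=C(M,K,p)$ such that, whenever $1/s\in\N$,
\[
E_\epsilon(F)\le\int\dist^p(A,K)\,d\nu(A)+CNs+C\epsilon s^{-2N}.
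\]
\end{lem}

\begin{proof}
We construct by induction a pair $(u,\chi)$ with $u=Fx$ on $\p\Omega$, $|\nabla u|\le3M$, $\chi$ constant on the cubes of the grid of size $s^{2N}$, and elastic energy at most $\int\dist^p(\cdot,K)\,d\nu+CNs$. This suffices, since then $|D\chi|(\Omega)\le Cs^{-2N}$. For $N=0$ take $u=Fx$ and let $\chi$ be a nearest well.

If the first round keeps $\delta_F$, there is nothing to do. Otherwise let it be given by $F=\mu B'+(1-\mu)B''$ with $B'-B''=a\otimes\xi$ and $|\xi|=1$. Let $h$ be the $s$-periodic function with $h(0)=0$, slope $1-\mu$ on $(0,\mu s)$ and slope $-\mu$ on $(\mu s,s)$. Set
\[
v(x)=Fx+a\min\{h(\xi\cdot x),\dist(x,\p\Omega)\}.
\]
Divide $\Omega$ into cubes of side $s^2$. Those on which $\nabla v\equiv B'$ have total volume $\mu+O(s)$, and those on which $\nabla v\equiv B''$ have total volume $1-\mu+O(s)$. In these cubes insert rescaled copies of the constructions of depth $N-1$. In the others keep $v$ and put $\chi=A_1$. Since $|\nabla u-\chi|$ is bounded independently of $N$, the elastic energy exceeds the weighted mean of the two previous ones by at most $Cs$.
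\end{proof}

\section{Subalgebraic scaling: The hyperbolic case}\label{sec:hyp}

In this section we prove the lower bound for sets with property (H). The same proof covers the simpler case (E). We then give the upper bound for $T_4$-configurations.

\subsection{Lower bounds}

\begin{prop}\label{prop:hyp-lb}
Let $K\subset\R^{2\times2}$ satisfy {\rm(H)} or {\rm(E)}, and let $F\notin K$. There is $C=C(K,F,\Lambda)$ such that, for small $\epsilon$, every normalized competitor satisfies $\hat E\ge\exp(-C|\log\epsilon|^{1/2})$.
\end{prop}

The localization in Fourier space will be replaced by the following product formula.

\begin{lem}\label{lem:product}
Let $X,Y$ be smooth vector fields on $D=[0,l]^2$. Assume that $X$ vanishes on the vertical sides of $D$ and that $Y$ vanishes on the horizontal sides. Then
\[
\Big|\int_DX\wedge Y-\int_0^lX_1(t,0)\,dt\int_0^lY_2(l,t)\,dt\Big|\le2l\big(\|Y\|_{L^\infty}\|\curl X\|_{L^1}+\|X\|_{L^\infty}\|\curl Y\|_{L^1}\big).
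\]
\end{lem}

\begin{proof}
Let $G(y)=\int_0^{y_1}X_1(t,y_2)\,dt$. Then $\p_1G=X_1$ and $\p_2G=X_2-\int_0^{y_1}\curl X(t,y_2)\,dt$. Consequently
\[
\|\nabla G-X\|_{L^1}\le l\|\curl X\|_{L^1},\qquad|G(l,t)-G(l,0)|\le\|\curl X\|_{L^1},\qquad|G|\le l\|X\|_{L^\infty}.
\]
The claim follows by inserting these bounds into the identity
\[
\int_D\nabla G\wedge Y=\int_0^lG(l,t)Y_2(l,t)\,dt-\int_DG\curl Y.\qedhere
\]
\end{proof}

For a square $Q$ let
\[
\omega(Q):=\min_{A\in K}\frac{|\{\chi\ne A\}\cap Q|}{|Q|}
\]
be the volume fraction of the minority phases. We call a minimizing $A$ a \emph{majority well} of $Q$. Let $\omega_j(Q)$ be the mean of $\omega$ over the $4^j$ dyadic subsquares of $Q$ of generation $j$. It is non-increasing in $j$.

The next lemma is the central step. It shows that if $\chi$ is almost constant on a small scale, it is almost constant on the large scale. The elastic error only has to be polynomially small in the ratio of the two scales.

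\begin{lem}\label{lem:threshold}
Let $K$ satisfy {\rm(H)} or {\rm(E)}. There are $c_0\in(0,1)$ and $j_0\in\N$, depending on $K$ and $\Lambda$, with the following property. Let $u$ be smooth and $\Lambda$-Lipschitz on a square $Q$, let $\chi:Q\to K$ be measurable, and let $j\ge j_0$. If
\[
\omega_j(Q)\le c_0\qquad\text{and}\qquad\frac1{|Q|}\int_Q|\nabla u-\chi|\le2^{-12j},
\]
then $\omega(Q)\le\frac16$.
\end{lem}

\begin{proof}
By scaling let $Q=(0,1)^2$. If the claim fails, there are $u_k,\chi_k$ and $j_k\to\infty$ with $\omega_{j_k}(Q)\to0$, $\int_Q|\nabla u_k-\chi_k|\le2^{-12j_k}$ and $\omega(Q)>\frac16$. After adding constants and passing to a subsequence, $u_k\to u$ uniformly and $\chi_k\rightharpoonup\nabla u$ weakly. It suffices to show that $\chi_k\to\nabla u$ in measure. Indeed, then $\nabla u\in K$ a.e., so $\nabla u$ is constant by (R1), which contradicts $\omega(Q)>\frac16$.

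In case (E) this convergence follows from (R2). In case (H) we prove it in a neighbourhood of each point $x_0$ in a set of full measure. Constants below may depend on $x_0$ and on the neighbourhood, but not on $k$.

\emph{Step 1: Algebraic structure.} Let $\mathcal H\supset K$ be the set of all $A$ for which $\Phi(A)$ and $\Psi(A)$ are singular. The map $x\mapsto(\Phi(A)x,\Psi(A)x)$ is injective. For $A\in\mathcal H$ we can therefore write
\begin{equation}\label{eq:factor}
\Phi(A)=v\otimes\alpha,\qquad\Psi(A)=w\otimes\beta,\qquad v,w\ne0,\qquad\alpha\wedge\beta=1 .
\end{equation}
Then $L$ maps the graph of $A$ onto $\R v\times\R w$. Let $v_i,w_i$ be the vectors belonging to $A_i$. The graphs of two different wells meet only at the origin. Hence the $v_i$ are pairwise non-parallel, and so are the $w_i$. In other words, each of the two directions determines the well.

For any matrix $A$, let $M(A)_{st}$ be the wedge product of the $s$-th row of $\Phi(A)$ and the $t$-th row of $\Psi(A)$. Then $M(A_i)=v_i\otimes w_i$.

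\emph{Step 2: Choice of the neighbourhood.} Set $f_k(x)=L_1(x,u_k(x))$ and $g_k(x)=L_2(x,u_k(x))$, with limits $f$ and $g$. We have
\begin{equation}\label{eq:smalldet}
|\det\nabla f_k|+|\det\nabla g_k|\lesssim|\nabla u_k-\chi_k|.
\end{equation}
By weak continuity of the determinant, $\nabla u\in\mathcal H$ a.e. Let $x_0$ be a point of differentiability with $\nabla u(x_0)\in\mathcal H$, and take $v,w,\alpha,\beta$ from \eqref{eq:factor} for this matrix.

We use the coordinates $y=(\alpha\cdot(x-x_0),\beta\cdot(x-x_0))$. They preserve areas and wedge products of gradients. After subtracting constants, $f=y_1v+o(|y|)$ and $g=y_2w+o(|y|)$. Put $v^*=v/|v|^2$ and $w^*=w/|w|^2$. For a small fixed $\rho>0$ and all large $k$,
\begin{equation}\label{eq:nearaffine}
|v^*\cdot f_k-y_1|+|w^*\cdot g_k-y_2|\le\frac\rho4\qquad\text{on }D:=[-3\rho,3\rho]^2 .
\end{equation}
We prove convergence on $D':=[-\rho,\rho]^2$.

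\emph{Step 3: Localization in the values of $f_k$ and $g_k$.} Let $r=2^{-2j_k}$, so that $\int_Q|\nabla u_k-\chi_k|\le r^6$. Take a smooth nonnegative partition of unity $(\psi_q)_{q\in r\Z^2}$ on $\R^2$, with $\psi_q$ supported in $B_r(q)$ and $|\nabla\psi_q|\lesssim r^{-1}$. From now on $q$ ranges over the lattice points with $|v^*\cdot q|\le2\rho$ and $\psi_q(f_k)\not\equiv0$ on $D$. Similarly, $q'$ ranges over those with $|w^*\cdot q'|\le2\rho$ and $\psi_{q'}(g_k)\not\equiv0$ on $D$. There are $O(r^{-4})$ pairs $(q,q')$. Define
\begin{align*}
\zeta_{qq'}&=\psi_q(f_k)\psi_{q'}(g_k),&\mu_{qq'}&=\int_D\zeta_{qq'},\\
a_q&=\int_{-3\rho}^{3\rho}\big(\psi_q(f_k)\p_{y_1}f_k\big)(t,-3\rho)\,dt,&
b_{q'}&=\int_{-3\rho}^{3\rho}\big(\psi_{q'}(g_k)\p_{y_2}g_k\big)(3\rho,t)\,dt.
\end{align*}
Then $\sum_q|a_q|+\sum_{q'}|b_{q'}|\lesssim1$ and $\sum_{q,q'}\zeta_{qq'}\le1$. For large $k$, \eqref{eq:nearaffine} shows that $\sum_{q,q'}\zeta_{qq'}=1$ on $D'$, that $\psi_q(f_k)$ vanishes on the vertical sides of $D$, and that $\psi_{q'}(g_k)$ vanishes on the horizontal sides.

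Apply Lemma \ref{lem:product} to $X=\psi_q(f_k)\nabla(f_k)_s$ and $Y=\psi_{q'}(g_k)\nabla(g_k)_t$ for $s,t\in\{1,2\}$. By the chain rule, $|\curl X|\lesssim r^{-1}|\det\nabla f_k|$ and $|\curl Y|\lesssim r^{-1}|\det\nabla g_k|$. With \eqref{eq:smalldet} we obtain
\begin{equation}\label{eq:product}
\sum_{q,q'}\Big|\int_D\zeta_{qq'}M(\nabla u_k)-a_q\otimes b_{q'}\Big|\lesssim r^{-4}\,r^{-1}\,r^6\to0 .
\end{equation}

\emph{Step 4: Most cells carry one phase.} Since $L$ is invertible, $x$ is an affine function of $(f_k(x),g_k(x))$. The support of $\zeta_{qq'}$ therefore has diameter at most $Cr$.

Outside a set of measure $\omega_{j_k}(Q)$, the function $\chi_k$ agrees with a function $\tilde\chi_k:Q\to K$ which is constant on the dyadic squares of side $2^{-j_k}$. The $Cr$-neighbourhood of the edges of these squares has measure $O(2^{-j_k})$. Outside this neighbourhood, $\tilde\chi_k$ takes at most one value on the support of $\zeta_{qq'}$. Hence there are indices $i(q,q')$ with
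\begin{equation}\label{eq:pure}
\sum_{q,q'}\int_{D\cap\{\chi_k\ne A_{i(q,q')}\}}\zeta_{qq'}\to0 .
\end{equation}
As $|M(\nabla u_k)-M(\chi_k)|\lesssim|\nabla u_k-\chi_k|$, it follows from \eqref{eq:product} and \eqref{eq:pure} that
\begin{equation}\label{eq:errors}
\sum_{q,q'}e_{qq'}\to0,\qquad\text{where}\quad e_{qq'}:=\big|a_q\otimes b_{q'}-\mu_{qq'}\,v_{i(q,q')}\otimes w_{i(q,q')}\big| .
\end{equation}

\emph{Step 5: Each factor determines the phase.} Let $\iota(q)$ be an index $i$ minimizing $\dist(a_q,\R v_i)$, and let $\iota'(q')$ be one minimizing $\dist(b_{q'},\R w_i)$. If $i=i(q,q')$ differs from $\iota(q)$, Step 1 gives $\dist(a_q,\R v_i)\gtrsim|a_q|$. Multiplying the matrix in \eqref{eq:errors} from the left by a unit vector orthogonal to $v_i$, we get $|a_q||b_{q'}|\lesssim e_{qq'}$. The same holds if $i(q,q')\ne\iota'(q')$. Moreover $\mu_{qq'}\lesssim|a_q||b_{q'}|+e_{qq'}$ for every pair. Therefore
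\begin{equation}\label{eq:mismatch}
|a_q||b_{q'}|+\mu_{qq'}\lesssim e_{qq'}\qquad\text{unless }\ \iota(q)=\iota'(q')=i(q,q').
\end{equation}

Consider the bounded quantities
\[
\bar a_i=\sum_{\iota(q)=i}|a_q|,\qquad\bar b_i=\sum_{\iota'(q')=i}|b_{q'}|,\qquad V_i=|\{\chi_k=A_i\}\cap D'|.
\]
By \eqref{eq:pure}--\eqref{eq:mismatch}, $\bar a_i\bar b_l\to0$ for $i\ne l$, and $V_i\lesssim\bar a_i\bar b_i+o(1)$. For $i\ne l$ we conclude that
\[
V_iV_l\lesssim(\bar a_i\bar b_l)(\bar a_l\bar b_i)+o(1)\to0 .
\]
Thus the distance of $\chi_k$ from the constants in $L^1(D')$ tends to zero. Together with the weak convergence, this gives $\chi_k\to\nabla u$ in $L^1(D')$.
\end{proof}

A stopping time argument turns Lemma \ref{lem:threshold} into a linear estimate. This is the counterpart of the commutator estimate which is iterated in \cite{RT22,RT23}.

\begin{lem}\label{lem:gain}
Let $K$ satisfy {\rm(H)} or {\rm(E)}, let $(u,\chi)$ be a normalized competitor, and put $\omega_i=\omega_i((0,1)^2)$. For all $i\ge0$ and $j\ge j_0$,
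\[
\omega_i\le(1+c_0^{-1})\,\omega_{i+j}+2^{12j}\delta .
\]
\end{lem}

\begin{proof}
Among the dyadic squares of generations $i,\dots,i+j$ with $\omega>\frac16$, let $\mathcal S$ be the family of maximal ones. If a square and one of its children both have $\omega\le\frac16$, their majority wells agree, because $\frac46+\frac16<1$. Hence a square of generation $i+j$ which lies in no member of $\mathcal S$ has the same majority well as its ancestor of generation $i$. This yields
\[
\omega_i\le\omega_{i+j}+\sum_{Q\in\mathcal S}|Q|.
\]
By Lemma \ref{lem:threshold}, each $Q\in\mathcal S$ satisfies
\[
|Q|\le c_0^{-1}|Q|\,\omega_j(Q)+2^{12j}\int_Q|\nabla u-\chi| .
\]
The members of $\mathcal S$ are disjoint, and the squares entering $\omega_j(Q)$ have generation at least $i+j$. By monotonicity, $\sum_{Q\in\mathcal S}|Q|\,\omega_j(Q)\le\omega_{i+j}$. Summing over $\mathcal S$ proves the lemma.
\end{proof}

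\begin{proof}[Proof of Proposition \ref{prop:hyp-lb}]
The mean of $\nabla u$ is $F$, so $\dist(F,K)\lesssim\omega_0+\delta$. Poincar\'e's inequality gives $\omega_l\lesssim2^{-l}|D\chi|(\T^2)$. Applying Lemma \ref{lem:gain} $N$ times, we arrive at
\[
\dist(F,K)\lesssim(1+c_0^{-1})^N\big(2^{-Nj}\epsilon^{-1}+2^{12j}\big)\hat E .
\]
The choice $N=j=\lceil(\log_2\epsilon^{-1})^{1/2}\rceil$ gives the claim.
\end{proof}

\subsection{Upper bounds}

\begin{prop}\label{prop:hyp-ub}
Under the assumptions of Theorem \ref{thm:T4}, there is $c>0$ such that $E_\epsilon(F)\le\exp(-c|\log\epsilon|^{1/2})$ for small $\epsilon$.
\end{prop}

\begin{proof}
The matrix $F$ is the barycentre of a laminate of some depth $N_0$ supported in $K\cup\{P_1,\dots,P_4\}$. We add $N$ rounds in which each $P_{i+1}$ is split according to \eqref{eq:T4}. The mass left outside $K$ is at most $(1-\min_i\mu_i)^N$. Lemma \ref{lem:laminate} with $s=2^{-N}$ gives
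\[
E_\epsilon(F)\lesssim(1-\min_i\mu_i)^N+(N+N_0)2^{-N}+\epsilon\,2^{2N(N+N_0)} .
\]
It remains to take $N=\lfloor\frac12(\log_2\epsilon^{-1})^{1/2}\rfloor$.
\end{proof}

\section{Logarithmic scaling: The parabolic case}\label{sec:par}

We now turn to sets with property (P). A competitor of low energy is then almost the gradient of a function with vanishing Hessian determinant. We will show that it maps most small discs close to straight lines. As a result, the iteration loses only a small additive error from one dyadic scale to the next, and no constant factor.

\subsection{Lower bounds}

\begin{prop}\label{prop:par-lb}
Let $K\subset\R^{2\times2}$ satisfy {\rm(P)} and let $F\notin K$. There is $c=c(K,F,\Lambda)>0$ such that, for small $\epsilon$, every normalized competitor satisfies $\hat E\ge c|\log\epsilon|^{-137}$.
\end{prop}

In the next two lemmas $u:\R^2\to\R^2$ is smooth and $\Lambda$-Lipschitz, and all constants depend only on $\Lambda$. We first show that most level curves are almost straight.

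\begin{lem}\label{lem:levels}
Let $\kappa>0$ be small, let $h\in\{u_1,u_2\}$, and assume that
\[
\int_{B_1}\big(|\det\nabla u|+|\curl u|\big)\le\kappa^{34}.
\]
There is a set $Z\subset\R$ with $|Z|\lesssim\kappa$ such that for $s\notin Z$ the set $\{h=s\}\cap\overline{B_1}$ is a finite disjoint union of smooth closed curves and of arcs with endpoints on $\p B_1$. Each of these components $\sigma$ satisfies
\[
\osc_\sigma u\le\kappa,\qquad|\conv\sigma|\lesssim\kappa .
\]
\end{lem}

\begin{proof}
Put $r=\kappa^8$. We include in $Z$ the critical values of $h$ and of $h|_{\p B_1}$. They form a null set, and the remaining level sets have the stated form.

\emph{Step 1: Three almost conserved quantities.} Let $w$ be the Biot--Savart field of $1_{B_1}\curl u$. Splitting the convolution at distance $\kappa^{17}$ gives $\|w\|_{L^\infty}\lesssim\kappa^{17}=\kappa r^2$. On $\overline{B_1}$ we have $u-w=\nabla\varphi$ for a $C^1$ function $\varphi$. The function $\varphi^*=x\cdot u-\varphi$ satisfies
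\begin{equation}\label{eq:contact}
d\varphi^*=x\cdot du+w\cdot dx .
\end{equation}
Let $V(s)$ be the total variation of $(u,\varphi^*)$ along $\{h=s\}\cap\overline{B_1}$. The tangential derivative of $u$ along this set has modulus $|\det\nabla u|/|\nabla h|$. By \eqref{eq:contact} and the coarea formula,
\[
\int_\R V(s)\,ds\lesssim\int_{B_1}\big(|\det\nabla u|+|w|\big)\lesssim\kappa r^2 .
\]
We add to $Z$ the set $\{V>r^2\}$, which has measure $O(\kappa)$. This ensures the bound on $\osc_\sigma u$.

\emph{Step 2: Most levels meet few grid segments.} Cut the part of the grid $(\kappa\Z\times\R)\cup(\R\times\kappa\Z)$ inside $\overline{B_1}$ into $O(\kappa^{-1}r^{-1})$ segments of length at most $r$. Cover $h(\overline{B_1})$ by $O(r^{-1})$ disjoint intervals $I$ of length $r$. Let $\mathcal G_I$ be the family of segments $S$ with $h(S)\cap I\ne\emptyset$. Each segment belongs to $O(1)$ families, so $\sum_I\#\mathcal G_I\lesssim\kappa^{-1}r^{-1}$. We add to $Z$ all intervals $I$ with $\#\mathcal G_I>\kappa^{-2}$. Their total length is $O(\kappa)$.

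\emph{Step 3: Few levels pass through a large triangle.} Fix one of the remaining intervals $I$. Let $S_1,S_2,S_3\in\mathcal G_I$ be segments whose midpoints $z_1,z_2,z_3$ span a triangle of area at least $\kappa$. Suppose that $s,s'\in I$ are levels not excluded so far, with components $\sigma,\sigma'$ that both meet all three segments. Choose $x_i\in\sigma\cap S_i$ and $x_i'\in\sigma'\cap S_i$. Integrating \eqref{eq:contact} along $S_i$ gives
\[
\varphi^*(x_i)-\varphi^*(x_i')-z_i\cdot\big(u(x_i)-u(x_i')\big)=O(r^2),\qquad i=1,2,3 .
\]
Since $V(s),V(s')\le r^2$, we may replace $x_i,x_i'$ by $x_1,x_1'$ in each of these relations. Subtracting the first from the other two, we find
\[
(z_i-z_1)\cdot\big(u(x_1)-u(x_1')\big)=O(r^2),\qquad i=2,3 .
\]
Hence $|s-s'|\le|u(x_1)-u(x_1')|\lesssim r^2/\kappa$. All such levels therefore lie in one interval of length $O(r^2/\kappa)$, which we add to $Z$. Summed over all $I$ and all triples, this adds measure at most $Cr^{-1}\kappa^{-6}r^2\kappa^{-1}=C\kappa$.

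\emph{Step 4: Conclusion.} Let $\sigma$ be a component at a level $s\notin Z$. We may assume that its diameter exceeds $2\kappa$. Each point of $\sigma$ then lies within $3\kappa$ of the midpoint of a grid segment met by $\sigma$. By Step 3, all triangles with vertices in $\sigma$ have area $O(\kappa)$. The area of $\conv\sigma$ is at most four times the largest such area.
\end{proof}

\begin{lem}\label{lem:flat}
Let $\rho>0$ be small and assume that $\int_{B_1}(|\det\nabla u|+|\curl u|)\le\rho^{136}$. Then there is a unit vector $\tau$ with $\osc_{B_\rho}(\tau\cdot u)\lesssim\rho^2$.
\end{lem}

\begin{proof}
We use Lemma \ref{lem:levels} with $\kappa=\rho^4$. Let $T$ be a large constant, let $\rho$ be small in terms of $T$, and put $t=T\rho^2/(6\Lambda)$.

\emph{Step 1: Large increments produce lines.} Let $x,y\in B_{2\rho}$ satisfy $|u(x)-u(y)|\ge T\rho^2$. Choose $h\in\{u_1,u_2\}$ with $|h(x)-h(y)|\ge T\rho^2/2$. Let $I$ be the middle third of the interval between $h(x)$ and $h(y)$. We claim that for almost every $s\in I\setminus Z$ there is a line $\ell_s$, with unit normal $\xi_s$, such that
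\begin{equation}\label{eq:line}
\ell_s\cap B_{3\rho}\ne\emptyset,\qquad
\osc_{\ell_s\cap B_{1/2}}u+\sup_{\ell_s\cap B_{1/2}}|h-s|\lesssim\kappa,\qquad
|\xi_s\cdot(x-y)|\ge\frac t2 .
\end{equation}

The level set $\{h=s\}$ misses the discs $B_t(x)$ and $B_t(y)$. For almost every $s$ it crosses $[x,y]$ transversally an odd number of times, and then so does one of its components $\sigma$. If $\sigma$ were closed, it would surround one of the discs. For large $T$ this contradicts $|\conv\sigma|\lesssim\rho^4$.

So $\sigma$ is an arc which has its endpoints on $\p B_1$, meets $B_{2\rho}$, and separates the two discs in $B_1$. Its diameter is at least $\frac12$. By the area bound it lies in the $C\kappa$-neighbourhood $\Sigma$ of a line $\ell_s$, and this line meets $B_{3\rho}$.

The set $\Sigma\cap\p B_1$ consists of two short arcs. If both endpoints of $\sigma$ lay on the same one, we could close $\sigma$ along it. This would give a closed curve in $\Sigma$ surrounding a disc of radius $t$, which is impossible as $t\gg\kappa$. Thus $\sigma$ joins the two ends of $\Sigma\cap\overline{B_1}$, and every point of $\ell_s\cap B_{1/2}$ lies within $C\kappa$ of $\sigma$. This proves the second property in \eqref{eq:line}. Finally, both segments $[x,y]\pm\frac t2\xi_s$ join the two discs and hence meet $\Sigma$. Therefore $|\xi_s\cdot(x-y)|\ge t-2C\kappa\ge t/2$.

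\emph{Step 2: An almost invariant direction.} If there is no pair $x,y$ as in Step 1, any $\tau$ satisfies the lemma. Otherwise fix one line $\ell$ produced by Step 1, and let $\tau$ be its direction. We claim that
\begin{equation}\label{eq:invariant}
|u(x+\lambda\tau)-u(x)|\le T\rho^2\qquad\text{for }x\in B_\rho,\ \lambda\in[0,\rho].
\end{equation}
If not, apply Step 1 to $x$ and $y=x+\lambda\tau$. The resulting lines satisfy $|\xi_s\cdot\tau|\ge T\rho/(12\Lambda)$. Since $\ell$ and $\ell_s$ both meet $B_{3\rho}$, they intersect within distance $3\rho+72\Lambda/T<\frac12$ of the origin. At the intersection point $h=s+O(\kappa)$, while $h$ varies by $O(\kappa)$ on $\ell\cap B_{1/2}$. So almost all of $I\setminus Z$ lies in an interval of length $O(\kappa)$. This contradicts $|I\setminus Z|\ge T\rho^2/6-C\kappa$.

\emph{Step 3: Conclusion.} Let $x,y\in B_\rho$. The circulation of $u$ around the parallelogram with vertices $x$, $y$, $y+\rho\tau$, $x+\rho\tau$ has modulus at most $\rho^{136}$. By \eqref{eq:invariant} it equals $\rho\,\tau\cdot(u(y)-u(x))+O(\rho^3)$. This proves the lemma.
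\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:par-lb}]
Replacing $u$ by $R(u-Px)$, we may assume that the wells are symmetric and of rank one. Then $|\det\nabla u|+|\curl u|\lesssim|\nabla u-\chi|$. We may also assume that $\hat E$ is small. It is positive because $F\notin K$.

\emph{Step 1: A nonlinear function that separates $F$ from the wells.} Fix $e\in\Z^2$ with $A_ie\ne0$ and $A_ie\ne Fe$ for all $i$. By incompatibility, the vectors $A_ie$ are pairwise non-parallel. There is a Lipschitz function $\Theta:\R^2\to\R$ with
\[
\Theta(\lambda z)=\lambda\Theta(z)\quad\text{for all }\lambda\in\R,\qquad\Theta(A_ie)=\Theta(Fe)+1\quad\text{for }i=1,\dots,4 .
\]
Indeed, a function with this homogeneity can be prescribed freely at finitely many pairwise non-parallel vectors. If $Fe=\lambda A_le$ for some $l$, then $\lambda\ne1$ and we prescribe $\Theta(A_ie)=(1-\lambda)^{-1}$ for all $i$. Otherwise we prescribe $\Theta(Fe)=0$ and $\Theta(A_ie)=1$. For $t>0$ define
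\[
W(t):=\int_{\T^2}\Theta\Big(\frac{u(x+te)-u(x)}t\Big)dx .
\]
By periodicity $W(1)=\Theta(Fe)$. The difference quotient differs from $\chi(x)e$ in $L^1(\T^2)$ by at most $C(\delta+t|D\chi|(\T^2))$. Consequently
\begin{equation}\label{eq:ends}
|W(t)-W(1)-1|\lesssim\hat E\qquad\text{for }t\le\epsilon .
\end{equation}

\emph{Step 2: Almost conservation across scales.} Let $a=(u(x+te)-u(x))/t$ and $b=(u(x)-u(x-te))/t$. By translation invariance,
\[
W(2t)-W(t)=\int_{\T^2}\Big(\Theta\Big(\frac{a+b}2\Big)-\frac{\Theta(a)+\Theta(b)}2\Big)dx .
\]
Put $\rho=\hat E^{1/137}$ and $l=2t|e|/\rho$. By Fubini's theorem and Markov's inequality, the map $z\mapsto u(x+lz)/l$ satisfies the assumption of Lemma \ref{lem:flat} for all $x\in\T^2$ outside a set of measure $O(\delta\rho^{-136})$. For these $x$, both $a$ and $b$ lie within $C\rho$ of a common line through the origin. As $\Theta$ is linear on this line, the integrand is $O(\rho)$. For the other $x$ it is bounded. Thus, uniformly in $t$,
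\begin{equation}\label{eq:doubling}
|W(2t)-W(t)|\lesssim\rho+\delta\rho^{-136}\lesssim\hat E^{\frac1{137}} .
\end{equation}

\emph{Step 3: Iteration.} Let $N=\lceil\log_2\epsilon^{-1}\rceil$. Summing \eqref{eq:doubling} over $t=2^{-1},\dots,2^{-N}$ and using \eqref{eq:ends}, we obtain $1\lesssim N\hat E^{1/137}+\hat E$. This is the claim.
\end{proof}

\subsection{Upper bounds}

We open the point $P$ into a slowly growing spiral of rank-one segments. A turn of size $\eta$ deposits a fraction of order $\eta$ of the remaining mass near the wells. The spiral is placed so that the error at the wells vanishes to first order in $\eta$.

\begin{prop}\label{prop:par-ub}
Under the assumptions of Theorem \ref{thm:deg}, for small $\epsilon$,
\[
E_\epsilon(F)\lesssim|\log\epsilon|^{-2p}\big(\log|\log\epsilon|\big)^{4p}.
\]
\end{prop}

\begin{proof}
At most one splitting reduces $F$ to $A_i$ and $P$, so it suffices to construct laminates with barycentre $P$. The map $X\mapsto P+RXS$ from Lemma \ref{lem:degnormal} preserves laminates. We may therefore assume that $P=0$ and that the $A_i$ are symmetric rank-one matrices spanning $\R^{2\times2}_{sym}$, with $\sum_i\theta_iA_i=0$.

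\emph{Step 1: The shape of the spiral.} Let $\langle\cdot,\cdot\rangle$ be the nondegenerate symmetric bilinear form on $\R^{2\times2}_{sym}$ with $\langle X,X\rangle=\det X$. We look for $G_0\in\R^{2\times2}_{sym}$ such that the matrices $G_i:=G_0-\sum_{l\le i}\theta_lA_l$ satisfy
\begin{equation}\label{eq:tangent}
\langle A_i,G_i\rangle=0,\qquad i=1,\dots,4 .
\end{equation}
The map $G\mapsto(\langle A_i,G\rangle)_{i=1}^4$ is injective, and its range is the hyperplane $\theta^\perp\subset\R^4$. Since $\langle A_i,A_i\rangle=0$, we have
\[
\sum_i\theta_i\sum_{l\le i}\theta_l\langle A_i,A_l\rangle=\frac12\det\Big(\sum_i\theta_iA_i\Big)=0 .
\]
Hence \eqref{eq:tangent} is solvable.

\emph{Step 2: One turn.} Let $\eta>0$ be small. By \eqref{eq:tangent}, $\det(A_i-\eta G_i)=O(\eta^2)$. Removing the small eigenvalue gives symmetric rank-one matrices
\[
C_i=A_i-\eta G_i+O(\eta^2).
\]
They span $\R^{2\times2}_{sym}$ uniformly in $\eta$, and $\sum_i\eta\theta_iC_i=O(\eta^2)$. For $\lambda>0$ we can thus solve
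\[
\sum_is_iC_i=-\lambda G_0\qquad\text{with}\quad s_i=\eta\theta_i+O(\eta^2+\lambda).
\]
There are constants $k_0\ge1$ and $c,\eta_0>0$ such that $c\eta\le s_i\le\frac12$ whenever $k_0\lambda\le\eta\le\eta_0$.

For an integer $k\ge0$ take $\eta=(k+k_0)\lambda$, assumed to be at most $\eta_0$. Set $X_0=k\lambda G_0$ and $X_i=X_{i-1}-s_iC_i$. Then $X_4=(k+1)\lambda G_0$ and $X_i=\eta G_i+O(\eta^2+\lambda)$. We obtain four rank-one splittings
\[
X_{i-1}=(1-s_i)X_i+s_i(X_i+C_i),\qquad X_i+C_i=A_i+O(\eta^2+\lambda).
\]

\emph{Step 3: Energetic cost and choice of the parameters.} Start at $0$ and perform the turns $k=0,\dots,N-1$, keeping the atoms $X_i+C_i$ once they appear. The mass which remains at $N\lambda G_0$ is at most $\exp(-c\lambda N^2/2)$. Take $\lambda=4pc^{-1}N^{-2}\log N$, so that this mass is at most $N^{-2p}$. In all turns $\eta\lesssim N^{-1}\log N$, which is admissible for large $N$. The resulting laminate $\nu$ has depth $4N$, involves uniformly bounded matrices, and satisfies
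\[
\int\dist^p(A,K)\,d\nu(A)\lesssim\Big(\frac{\log N}N\Big)^{2p}.
\]
Lemma \ref{lem:laminate} with $s=N^{-\lceil2p+1\rceil}$ gives $E_\epsilon(F)\lesssim(N^{-1}\log N)^{2p}+\epsilon N^{CN}$. Choose $N=\lfloor c_1|\log\epsilon|/\log|\log\epsilon|\rfloor$ with $c_1>0$ small. Then the second term is at most $\epsilon^{1/2}$, and the first has the asserted size.
\end{proof}

\subsection{Proof of Theorems \ref{thm:general}--\ref{thm:deg}}\label{sec:proofs}

Let $F\notin K$, and let $(u,\chi)$ be a competitor with $E_\epsilon(u,\chi)\le1$. Take $K'$, $F'$ and the normalized competitor from Lemma \ref{lem:reduction}. By Lemma \ref{lem:normal}, one of Propositions \ref{prop:hyp-lb} and \ref{prop:par-lb} applies. In either case, for small $\epsilon$,
\[
\exp\big(-C|\log\epsilon|^{\frac12}\big)\le\hat E\lesssim E_\epsilon(u,\chi)^{\frac1p}+\epsilon .
\]
Absorbing the term $\epsilon$ proves Theorem \ref{thm:general}. Together with Proposition \ref{prop:hyp-ub}, this proves Theorem \ref{thm:T4}.

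If $K$ is a degenerate $T_4$-configuration, then $K'$ satisfies (P) by Lemmas \ref{lem:degnormal} and \ref{lem:reduction}. Proposition \ref{prop:par-lb} now gives $E_\epsilon(F)\gtrsim|\log\epsilon|^{-137p}$ for every $F\notin K$. Proposition \ref{prop:par-ub} completes the proof of Theorem \ref{thm:deg}.\qed

\end{document}
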